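# Complex inactivation rates and the sharp bound on first passage probabilities of random walks on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** How likely can a random walk on a graph with $n$ vertices be to find its target for the first time at a prescribed time $t$? Norris, Peres, and Zhai proved the bound $4e\ln n/t$ and conjectured that $\sqrt{\ln n}/t$ is the correct order. Their conjecture was recently disproved, which left the correct order unknown. In this paper, we determine the largest possible probability up to a constant factor for every $t\le n^3$, and we find its exact asymptotics for $\ln n\ll t\ll n^3$. The conjectured bound fails only when $\sqrt{\ln n}\ll t\ll\ln n$, and the best bound of the form $C(n)/t$ has $C(n)\sim\ln n/(2\ln\ln n)$. The upper bounds come from a theorem for all reversible Markov chains. We prove it by making the searcher mortal, continuing its inactivation rate to complex values, and applying Laplace's method.

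## 1. Introduction

A first passage time (FPT) records when a random searcher first arrives at its target. A basic question is how sharply timed this arrival can be. A searcher driven around a directed cycle can keep perfect time. A reversible searcher, such as a random walk on a graph, can always retrace its steps, and this limits its precision.

To state the question, let $\tau$ be the FPT of the simple random walk on a connected simple graph from a vertex $x$ to a vertex $y\ne x$. Define
$$S(n,t):=\max\mathbb P_x(\tau=t),$$
where the maximum is over all such graphs with at most $n$ vertices and all $x,y$. Norris, Peres, and Zhai [9] called these *surprise probabilities* and proved that
$$S(n,t)\le\frac{4e\ln n}{t}.\tag{1.1}$$
They also found graphs on which the probability has order $\sqrt{\ln n}/t$, and they conjectured that
$$S(n,t)\le\frac{C\sqrt{\ln n}}{t}.\tag{1.2}$$

Chiclana [1] recently disproved the conjecture, using graphs of high degree on which $\tau$ has large mean and bounded variance. He also proved the sharp inequality $\mathrm{Var}\,\tau+\mathbb E\tau\gtrsim(\mathbb E\tau)^2/(1+\ln n)$. However, a variance bound does not prevent $\tau$ from having a large atom. To our knowledge, the order of $S(n,t)$ has remained open, and (1.1) has remained the best general upper bound.

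Our approach has a parallel in the study of "mortal" searchers. Lawley [5] considered a diffusing searcher which is inactivated at a fast rate and conditioned to find its target first. He showed that the conditional FPT concentrates at a time determined by information on a logarithmic scale alone. The reason is that Laplace's method selects a narrow window, in which prefactors play no role.

In this paper, we bound the probability of arriving before inactivation on a logarithmic scale, now for *complex* inactivation rates. We then recover $\mathbb P_x(\tau=t)$ by a contour integral and evaluate it by Laplace's method. The resulting bound is attained by graphs that imitate a conditioned mortal searcher.

The paper proceeds as follows. Section 2 states the result for graphs. Section 3 proves the general theorem for reversible chains. Section 4 applies it to graphs and constructs the matching examples. Section 5 returns to the conjecture and to earlier work.

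## 2. Summary of main results

Throughout, $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ lies between two positive absolute constants. The letter $C$ denotes an absolute constant which may change from line to line. Define
$$\Phi=\Phi(n,t):=\min\Big\{n\sqrt t,\ \frac{n^2}{\sqrt t},\ \frac{n^3}{t}\Big\}.$$

**Theorem 2.1.** *Let $n\ge4$.*

*(a) We have*
$$S(n,t)\asymp\begin{cases}\min\Big\{1,\sqrt{n^{1/t}/t}\Big\}&\text{if }1\le t\le\ln n,\\[2mm] \dfrac{\sqrt{\ln(e+\Phi)}}{t}&\text{if }\ln n\le t\le n^3.\end{cases}$$
*The upper bound in the second line holds for all $t\ge\ln n$.*

*(b) If $t/\ln n\to\infty$ and $t/n^3\to0$, then*
$$S(n,t)\sim\frac1t\sqrt{\frac{\ln\Phi}{\pi}}.$$

*(c) As $n\to\infty$,*
$$\sup_{t\ge1}\,tS(n,t)\sim\frac{\ln n}{2\ln\ln n}.$$

Every mean FPT on a graph with $n$ vertices is at most $n^3$ [6], so part (a) covers all times before the exponential tail. Part (c) shows that the best numerator in (1.1) is neither $\ln n$ nor $\sqrt{\ln n}$.

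## 3. General analysis of a reversible searcher

We first fix notation.

**Definition.** A *network* is a finite set $V$ with symmetric conductances $c(a,b)\ge0$, loops allowed. We write $c(a):=\sum_bc(a,b)$ and $c(U):=\sum_{a\in U}c(a)$. The searcher moves by $P(a,b):=c(a,b)/c(a)$, which we assume is irreducible. Norms and inner products are weighted by $c$, so that $\|f\|_p^p=\sum_ac(a)|f(a)|^p$.

Let $\tau$ be the FPT to a nonempty target $A\subsetneq V$. Let $K$ be the restriction of $P$ to $V\setminus A$, and let $q(a):=P(a,A)$ for $a\notin A$. Then $K$ is self-adjoint, its spectrum lies in $(-1,1)$, and
$$\mathbb P_a(\tau=t)=K^{t-1}q(a),\qquad a\notin A,\ t\ge1.\tag{3.1}$$

**Theorem 3.1.** *Let $\mu$ be a nonnegative measure on $V\setminus A$ with mass at most one and $\mu(a)\le\rho\,c(a)$ for all $a$. Let $t\ge1$ be an integer, and suppose $\ell\ge1$ satisfies*
$$e^\ell\ge\rho\min\{t\,c(A),\,c(V)\}.\tag{3.2}$$
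*Then*
$$\mathbb P_\mu(\tau=t)\le C\sqrt{\frac{e^{\ell/t}-1}{t}}.\tag{3.3}$$
*Moreover, uniformly over all networks, targets, and $\mu$,*
$$\mathbb P_\mu(\tau=t)\le(1+o(1))\frac1t\sqrt{\frac\ell\pi}\qquad\text{as }\ell\to\infty,\ t/\ell\to\infty.\tag{3.4}$$

**Remark.** The number of states does not appear in the theorem. The bound (3.3) has order $\sqrt\ell/t$ if $t\ge\ell$, and order $\sqrt{e^{\ell/t}/t}$ if $t\le\ell$. Section 4 shows that both orders, and the constant in (3.4), are attained.

**Corollary 3.2.** *Let $x\notin A$ and $\Lambda:=\max\{1,c(A)/c(x)\}$. For all $t\ge1$,*
$$\mathbb P_x(\tau=t)\le C\,\Lambda^{1/(2t)}\,\frac{\sqrt{1+\ln\min\{t\Lambda,\ c(V)/c(x)\}}}{t}.$$

To prove the theorem, we make the searcher mortal. For $\zeta>1$, let $\sigma$ be an independent inactivation time with $\mathbb P(\sigma>t)=\zeta^{-t}$. The *yield* from $a$ is $h_\zeta(a):=\mathbb P_a(\tau<\sigma)=\mathbb E_a[\zeta^{-\tau}]$. By (3.1),
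$$h_\zeta=1\ \text{ on }A,\qquad h_\zeta=(\zeta-K)^{-1}q\ \text{ on }V\setminus A.\tag{3.5}$$
Formula (3.5) defines $h_\zeta$ for all $\zeta\in\mathbb C\setminus[-1,1]$, and $Ph_\zeta=\zeta h_\zeta$ on $V\setminus A$. We write $\mu h_\zeta:=\sum_a\mu(a)h_\zeta(a)$.

**Lemma 3.3.** *If the contour $\Gamma$ winds once counterclockwise around $[-1,1]$, then*
$$\mathbb P_\mu(\tau=t)=\frac1{2\pi i}\oint_\Gamma\zeta^{t-1}\,\mu h_\zeta\,d\zeta,\qquad t\ge1.$$

Before giving the details, we explain heuristically where (3.4) comes from.

*Sketch of proof of Theorem 3.1.* Near $\zeta=1$, write $\zeta=e^{-s+i\omega}$ with $s>0$. An $L^p$ estimate shows that $|\mu h_\zeta|$ is at most about $e^{\ell/p}$ when $s\le2|\omega|/\sqrt p$. All prefactors enter only through their $p$th roots. Optimizing $p$, the integrand in Lemma 3.3 is at most about
$$\exp\Big(\frac{\ell s^2}{4\omega^2}-st\Big).$$
On the curve $s=2t\omega^2/\ell$, this equals $e^{-t^2\omega^2/\ell}$. Laplace's method then gives $\sqrt{\ell/\pi}/(2t)$. The point $\zeta=-1$ can contribute the same amount. ∎

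### 3.1. Four lemmas and the proof of Theorem 3.1

For $p\ge2$, put $\kappa:=1-2/p$. For $z\in\mathbb C$, put $z^*:=\bar z|z|^{p-2}$, with $0^*:=0$. Define
$$H_p(\alpha):=\sup_{u\ge0}\frac{\sqrt{\cos^2\alpha+\sinh^2(\kappa u)}}{\cosh u}\ \ge\ |\cos\alpha|=H_2(\alpha).$$

**Lemma 3.4.** *For all $z,w\in\mathbb C$ and $\alpha\in\mathbb R$,*
$$\mathrm{Re}\big[e^{-i\alpha}(wz^*+zw^*)\big]\le H_p(\alpha)\big(|z|^p+|w|^p\big).\tag{3.6}$$
*Furthermore:*

*(i) if $|\cos\alpha|\ge1-2/p$, then $H_p(\alpha)=|\cos\alpha|$;*

*(ii) if $p\sin^2\alpha=2D$ with $D\ge1$, then $H_p(\alpha)\le(eD)^{-1/p}$.*

The next lemma is the logarithmic estimate of the yield.

**Lemma 3.5.** *Let $p\ge2$ and $|\zeta|\le2$. Suppose that*
$$\mathrm{Re}(e^{-i\alpha}\zeta)\ge H_p(\alpha)+\delta\tag{3.7}$$
*for some $\alpha\in\mathbb R$ and $\delta>0$. With $Y:=1+|1-\zeta^2|/\delta$, we have*
$$|\mu h_\zeta|^p\le\rho\min\Big\{\frac{6\,c(A)\,Y}{\delta},\ \frac{c(V)\,|1-\zeta|^2}{\delta^2}\Big\}.$$

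**Lemma 3.6.** *Under the assumptions of Theorem 3.1, $\mathbb P_\mu(\tau=t)\le C\sqrt{e^{\ell/t}/t}$.*

**Lemma 3.7.** *There is an absolute constant $C_0$ with the following property. Under the assumptions of Theorem 3.1, let $g:=\ell+C_0\ln(e\ell)$. If $t\ge9g$, then $\mathbb P_\mu(\tau=t)\le C\sqrt g/t$. In addition, (3.4) holds.*

*Proof of Theorem 3.1.* Note that $g\le(1+C_0)\ell$. If $t<9g$, then $\ell/t$ is bounded below, so $e^{\ell/t}\le C(e^{\ell/t}-1)$ and Lemma 3.6 gives (3.3). If $t\ge9g$, then Lemma 3.7 and the inequality $\ell/t\le e^{\ell/t}-1$ give (3.3). The estimate (3.4) is part of Lemma 3.7. ∎

### 3.2. Proofs of Corollary 3.2 and Lemmas 3.3–3.7

*Proof of Corollary 3.2.* Take $\mu=\delta_x$, $\rho=1/c(x)$, and $\ell=1+\ln\min\{t\Lambda,c(V)/c(x)\}$. In (3.3), use $e^v-1\le ve^v$ and $e^{\ell/t}\le(et\Lambda)^{1/t}\le e\Lambda^{1/t}$. ∎

*Proof of Lemma 3.3.* Cauchy's formula gives $K^{t-1}=\frac1{2\pi i}\oint_\Gamma\zeta^{t-1}(\zeta-K)^{-1}d\zeta$. Combine this with (3.1) and (3.5). ∎

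*Proof of Lemma 3.4.* If $zw=0$, the left side of (3.6) vanishes. Otherwise, by symmetry we may write $w/z=e^{-2u/p+i\vartheta}$ with $u\ge0$. Then
$$\frac{wz^*+zw^*}{|z|^p+|w|^p}=\frac{\cosh(\kappa u)\cos\vartheta+i\sinh(\kappa u)\sin\vartheta}{\cosh u}.$$
Multiply by $e^{-i\alpha}$, take the real part, and maximize over $\vartheta$. This gives (3.6), since
$$\cos^2\alpha\cosh^2(\kappa u)+\sin^2\alpha\sinh^2(\kappa u)=\cos^2\alpha+\sinh^2(\kappa u).$$

For (i), convexity gives $\sinh(\kappa u)\le\kappa\sinh u\le|\cos\alpha|\sinh u$.

For (ii), put $\varepsilon:=2/p\in(0,1]$ and $v:=D/\cosh^2u$. Convexity of $\ln\cosh$ gives $\cosh(\kappa u)\le(\cosh u)^\kappa$. Since $\sin^2\alpha=\varepsilon D$, it follows that
$$\frac{\cosh^2(\kappa u)-\sin^2\alpha}{\cosh^2u}\le D^{-\varepsilon}v^\varepsilon-\varepsilon v\le D^{-\varepsilon}(v^\varepsilon-\varepsilon v)\le D^{-\varepsilon}(1-\varepsilon)\le(eD)^{-\varepsilon}.$$
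The supremum of the left side is $H_p(\alpha)^2$. ∎

*Proof of Lemma 3.5.* Since $H_p(\alpha)\ge|\cos\alpha|$, assumption (3.7) gives $|\zeta-\xi|\ge\delta$ for all $\xi\in[-1,1]$. Write $h=h_\zeta$ and define the flux
$$J:=\sum_{a\in V}c(a)(\zeta h-Ph)(a).$$
The summand vanishes off $A$, and $h^*=1$ on $A$. We may therefore insert the factor $h^*(a)$ without changing the sum. By symmetry of the conductances,
$$J=\zeta\|h\|_p^p-\frac12\sum_{a,b}c(a,b)\big[h(b)h^*(a)+h(a)h^*(b)\big].$$
Now (3.6) and (3.7) give
$$\delta\|h\|_p^p\le\mathrm{Re}(e^{-i\alpha}J)\le|J|.\tag{3.8}$$
Jensen's inequality gives $|\mu h|^p\le\rho\|h\|_p^p$. It remains to bound $J$, which does not depend on $p$, in two ways.

First, summing over $A$ only,
$$J=\zeta c(A)-\sum_{a,b\in A}c(a,b)-\langle q,(\zeta-K)^{-1}q\rangle.$$
Since $K$ and $q$ have nonnegative entries and $(I-K)^{-1}q=1$,
$$\langle q,(I-K^2)^{-1}q\rangle\le\langle q,(I-K)^{-1}q\rangle=\langle q,1\rangle\le c(A).$$
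For $\xi\in[-1,1]$ we have $1-\xi^2\le|1-\zeta^2|+3|\zeta-\xi|$. The spectral theorem therefore gives
$$|\langle q,(\zeta-K)^{-1}q\rangle|\le c(A)\sup_{|\xi|\le1}\frac{1-\xi^2}{|\zeta-\xi|}\le c(A)\Big(3+\frac{|1-\zeta^2|}\delta\Big).$$
Hence $|J|\le6c(A)Y$.

Second, $\sum_ac(a)Ph(a)=\sum_ac(a)h(a)$, so that
$$|J|=|1-\zeta|\,\Big|\sum_ac(a)h(a)\Big|\le|1-\zeta|\,c(V)^{1/2}\|h\|_2.$$
Since $H_2\le H_p$, inequality (3.8) also holds with $p=2$. Thus $\|h\|_2\le|1-\zeta|c(V)^{1/2}/\delta$, and $|J|\le c(V)|1-\zeta|^2/\delta$. ∎

*Proof of Lemma 3.6.* Define $D>1$ by $D^t=132\,t^2e^\ell$, and note that $D\le Ce^{\ell/t}$. We use the contour
$$\zeta=(1+1/t)\,R(\alpha)e^{i\alpha},\qquad R(\alpha):=(eD)^{-\sin^2\alpha/(2D)},\qquad|\alpha|\le\pi.$$
Since $\ln(eD)\le D$, we have $1/2\le R\le1$ and $|R'/R|\le1$. Hence $|\zeta|^{t-1}|d\zeta|\le2eR^t\,d\alpha$.

If $\sin\alpha\ne0$, take $p=2D/\sin^2\alpha$. Then $R=(eD)^{-1/p}\ge H_p(\alpha)$ by Lemma 3.4(ii). So (3.7) holds with $\delta=1/(2t)$, and $Y\le11t$. Lemma 3.5 and (3.2) give $|\mu h_\zeta|^p\le132\,t^2e^\ell=D^t$. Therefore
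$$R^t\,|\mu h_\zeta|\le(eD)^{-t/p}D^{t/p}=\exp\Big(-\frac{t\sin^2\alpha}{2D}\Big).$$
By Lemma 3.3,
$$\mathbb P_\mu(\tau=t)\le\frac e\pi\int_{-\pi}^\pi\exp\Big(-\frac{t\sin^2\alpha}{2D}\Big)d\alpha\le C\sqrt{D/t}.\qquad∎$$

*Proof of Lemma 3.7.* Put $\beta:=\sqrt{g/(4t)}\le1/6$. We use the ellipse
$$\zeta=\Big(1+\frac1{t\ell}\Big)\zeta_0,\qquad\zeta_0:=\cos\vartheta+i\beta\sin\vartheta,$$
and we write $z:=\sqrt t\,|\sin\vartheta|$. Applying Lemma 3.3 at times $t$ and $t+1$ gives
$$\mathbb P_\mu(\tau=t)\le\mathbb P_\mu(\tau\in\{t,t+1\})\le\frac1{2\pi}\oint|\zeta|^{t-1}\,|1+\zeta|\,|\mu h_\zeta|\,|d\zeta|.\tag{3.9}$$

We first choose $\alpha$ and $p$ at each point of the contour. For $\vartheta\in(0,\pi/2]$, define $\alpha\in(0,\pi/2)$ and $p>2$ by
$$\tan\alpha=\frac{\tan(\vartheta/2)}\beta,\qquad1-\frac2p=\cos\alpha.$$
Then $\mathrm{Re}(e^{-i\alpha}\zeta_0)=\cos\alpha=H_p(\alpha)$ by Lemma 3.4(i). Hence (3.7) holds with $\delta=\cos\alpha/(t\ell)$. In the other three quadrants we reflect $\zeta_0$ and $e^{i\alpha}$ together. This preserves $p$, $\delta$, $Y$, $z$, and (3.7), so the estimates below hold on the whole ellipse apart from $\vartheta\in\{0,\pi\}$.

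We next bound the prefactors. Since $\tan(\vartheta/2)\le\sin\vartheta$, we have $\tan\alpha\le2z/\sqrt g\le2z$, and so $1/\delta\le t\ell(1+2z)$. Also,
$$|1-\zeta^2|\le\frac3t+2\sin^2\vartheta+2\beta\sin\vartheta=\frac{3+2z^2+\sqrt g\,z}t.$$
Thus $Y\le C\ell\sqrt g\,(1+z)^3$. Lemma 3.5 and (3.2) now give
$$|1+\zeta|^2|\mu h_\zeta|^p\le\rho\min\Big\{\frac{54\,c(A)Y}{\delta},\ c(V)Y^2\Big\}\le C_1e^\ell\ell^2g\,(1+z)^6,$$
where $C_1$ is absolute and does not depend on $C_0$. Fix $C_0\ge3$ so large that $C_1(1+C_0)\le e^{C_0}$. Then $C_1e^\ell\ell^2g\le e^g$, and hence
$$|1+\zeta|\,|\mu h_\zeta|\le|1+\zeta|^{1-2/p}(1+z)^{6/p}e^{g/p}.\tag{3.10}$$

We now bound the exponent. Since $1-\cos\alpha\le\min\{\tfrac12\tan^2\alpha,1\}$,
$$\frac gp\le tm,\qquad m:=\min\{\tan^2(\vartheta/2),\,2\beta^2\}.$$
The function $v\mapsto v/(1+v)^2$ increases on $[0,1]$, and it equals $\frac14\sin^2\vartheta$ at $v=\tan^2(\vartheta/2)$. Therefore $m\le\frac14(1+2\beta^2)^2\sin^2\vartheta$, and
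$$\frac gp\le\frac{1+8\beta^2}4z^2.\tag{3.11}$$
On the other hand, $|\zeta_0|^2=1-(1-\beta^2)\sin^2\vartheta$ and $1/t\le4\beta^2$. It follows that
$$|\zeta_0|^{t-1}\le e^{-(1-5\beta^2)z^2/2},\qquad|d\zeta_0|\le(\beta+|\sin\vartheta|)\,d\vartheta=\frac{\sqrt g/2+z}{\sqrt t}\,d\vartheta.$$
Inserting these bounds, (3.10), and (3.11) into (3.9), we obtain
$$\frac{t}{\sqrt g}\,\mathbb P_\mu(\tau=t)\le\frac{e^{1/\ell}\sqrt t}{2\pi}\int_{-\pi/2}^{3\pi/2}|1+\zeta|^{1-2/p}(1+z)^{6/p}\Big(\frac12+\frac z{\sqrt g}\Big)e^{-(1-18\beta^2)z^2/4}\,d\vartheta.$$

Finally we apply Laplace's method. Substitute $\vartheta=v/\sqrt t$ on the first half of the interval and $\vartheta=\pi+v/\sqrt t$ on the second half. On both halves $2|v|/\pi\le z\le|v|$, and $1-18\beta^2\ge1/2$. The integrand is thus at most $C(1+|v|)^4e^{-v^2/(2\pi^2)}$, which proves the first assertion.

Now let $\ell\to\infty$ and $t/\ell\to\infty$ along any sequence of networks. Then $g\sim\ell$ and $\beta\to0$. For fixed $v\neq0$, we have $z\to|v|$, and $p\to\infty$ by (3.11). Moreover, $|1+\zeta|$ tends to $2$ on the first half and to $0$ on the second. By dominated convergence, the right side tends to
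$$\frac1{2\pi}\int_{\mathbb R}2\cdot\frac12\,e^{-v^2/4}\,dv=\frac1{\sqrt\pi}.$$
This is (3.4). ∎

## 4. Examples

In sections 4.1–4.4, the network is a simple graph with unit conductances and $A=\{y\}$. Thus $c(a)=\deg a$, $c(A)\le n$, and $c(V)\le n^2$. By (3.1), $\max_a\mathbb P_a(\tau=t)$ does not increase with $t$. Hence
$$S(n,t)\ge S(n,s)\qquad\text{for }s\ge t.\tag{4.1}$$

We also need the walk on $\mathbb Z$ which steps to the right with probability $D/(D+1)$, where $D>1$. Its FPT $N_D$ from $0$ to $1$ has exponential tails, and
$$\mathbb EN_D=\frac{D+1}{D-1},\qquad\mathrm{Var}\,N_D=\frac{4D(D+1)}{(D-1)^3}.\tag{4.2}$$

### 4.1. Arbitrary graphs

We prove the upper bounds in Theorem 2.1(a) and (b). For $t\le\ln n$, apply (3.3) with $\mu=\delta_x$, $\rho=1$, and $e^\ell=etn$. Since $(et)^{1/t}\le e$, we get $S(n,t)\le C\sqrt{n^{1/t}/t}$.

For later times, we first let the walk spread out. We claim that
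$$\frac{K^{2j}(x,b)}{\deg b}\le4\min\Big\{\frac1{\sqrt j},\frac nj\Big\},\qquad j\ge1.\tag{4.3}$$
If $f(y)=0$, let $\mathcal E(f):=\langle f,(I-K)f\rangle$, which is the sum of $(f(a)-f(b))^2$ over all edges. Join any vertex $a$ to $y$ by a self-avoiding path. Summing the increments of $f$, and of $f^2$, along this path and using the Cauchy–Schwarz inequality gives
$$f(a)^2\le n\,\mathcal E(f),\qquad f(a)^2\le\sqrt{2\mathcal E(f)}\,\|f\|_2.$$
Take $f=(I+K)K^ju$, where $u\ge0$ and $\|u\|_2=1$. Then $0\le K^ju\le f$ and $\|f\|_2\le2$, while
$$\mathcal E(f)\le\max_{|\xi|\le1}(1-\xi)(1+\xi)^2\xi^{2j}\le2/j.$$
Hence $\|K^j\|_{2\to\infty}^2$ is at most the right side of (4.3). By self-adjointness and Cauchy–Schwarz, it is at least the left side. This proves the claim.

Now suppose $2j<t$. By (3.1), $\mathbb P_x(\tau=t)=\mathbb P_\mu(\tau=t-2j)$ with $\mu=K^{2j}(x,\cdot)$. Since
$$\Phi=\min\{t^{-1/2},n/t\}\cdot\min\{tn,n^2\},$$
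the bound (4.3) shows that Theorem 3.1 applies at time $t-2j$ with $\ell=\ln(e+4\Phi t/j)$.

If $t\ge\max\{4,\ln n\}$, take $j=\lfloor t/4\rfloor$. Then $\ell\le C\ln n\le Ct$, and (3.3) gives $S(n,t)\le C\sqrt{\ln(e+\Phi)}/t$. This bound is trivial for $t<4$.

In the regime of part (b), we have $\Phi\ge\min\{n,n^3/t\}\to\infty$. Take $j=\lceil\eta t\rceil$ with $\eta>0$ small, apply (3.4), and then let $\eta\to0$. This gives the upper bound in (b).

### 4.2. Early times: a tree

Let $2\le t\le\ln n$ and $D:=\lfloor n^{1/t}\rfloor\ge2$. Take the $D$-ary tree of depth $t-1$ rooted at $x$, and join every leaf to a new vertex $y$. This graph has at most $D^t\le n$ vertices, and $\tau\ge t$. Following a shortest path gives
$$\mathbb P_x(\tau=t)=\tfrac12(1+1/D)^{-(t-2)}.\tag{4.4}$$

The distance from $x$ is a birth and death chain, so $\tau$ is a sum of $t$ independent passage times between consecutive levels. Each of the first $t-1$ is at least $1$ and is stochastically dominated by $N_D$. By (4.2), its variance is at most $\mathbb E(N_D-1)^2\le C/D$. The last passage consists of a geometric number of attempts with success probability $1/2$, and so has bounded second moment. Thus $\mathrm{Var}\,\tau\le C(1+t/D)$.

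By Chebyshev's inequality, some $s\ge t$ satisfies
$$\mathbb P_x(\tau=s)\ge\frac{3}{4\,(1+4\sqrt{\mathrm{Var}\,\tau})}.$$
With (4.1) and $S(n,1)=1$, this proves the lower bound in the first line of (a).

### 4.3. Late times: a chain of traps

We prove the lower bound in (b). Fix a small $\eta>0$, and put $\ell:=\ln\Phi$, so that $\ell\to\infty$ and $t/\ell\to\infty$. In this subsection, limits are uniform in the index $j$. The constants in $O(\eta)$ are absolute, while other constants may depend on $\eta$. Define
$$D:=1+\eta,\qquad k:=\Big\lfloor\frac{(1-\eta)\ell}{\ln D}\Big\rfloor,\qquad\Theta:=\frac{(1+\eta)t}{k\,\mathbb EN_D},\qquad r:=\min\{\ell,\Theta^{1/3}\}.$$
Then $\Theta$ has order $t/\ell$, and $r\to\infty$. The graph will imitate a biased walk with $k$ stages, in which each step takes a time of about $\Theta$.

**The graph.** Let $\gamma_{-1}:=0$ and
$$\gamma_j:=\max\{t^{-1/2},n^{-1}\}\,\Phi^{\eta/2}D^j,\qquad0\le j<k.$$
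The choice of $k$ and the definition of $\Phi$ give $\gamma_j\le\min\{n,n^2/t\}\,\Phi^{-\eta/2}$. Take junction vertices $x=v_0,v_1,\dots,v_k=y$. For each $0\le j<k$, make two additions.

1. Join $v_j$ to $v_{j+1}$ by $M_j$ internally disjoint paths of length $L_j$, where $L_j:=\lceil r\max\{1,1/\gamma_j\}\rceil$ and $M_j:=\lceil L_j\gamma_j\rceil$.
2. Attach a trap, namely a complete bipartite graph with sides of sizes $a_j$ and $b_j$. The junction $v_j$ is one of the $a_j$ vertices on the first side, and all other vertices are new. Here $W_j:=\Theta(\gamma_{j-1}+\gamma_j)/2$, $a_j:=\lceil\min\{\sqrt{W_j},\Theta/r\}\rceil$, and $b_j:=\lceil W_j/a_j\rceil$.

For large $n$ the graph is simple and bipartite, so $\tau$ has a fixed parity. We have $L_j\gamma_j\ge r$ and $W_j\to\infty$. Also $L_j^2\le4\Theta^{2/3}+4\ell^2t\Phi^{-\eta}$. Consequently,
$$M_j/L_j\sim\gamma_j,\qquad a_jb_j\sim W_j,\qquad L_j^2=o(\Theta),\qquad a_j=o(\Theta).\tag{4.5}$$
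The number of vertices in stage $j$ is at most a constant times
$$r^2\max\{\gamma_j,1/\gamma_j\}+\sqrt{t\gamma_j}+r\gamma_j=O(\ell^2n\Phi^{-\eta/4}).$$
There are $k=O(\ell)$ stages, so the graph has $o(n)$ vertices.

**One step between junctions.** Start at $v_j$, and let $\xi$ be the time needed to reach a neighboring junction. The effective conductance from $v_j$ to $v_{j+1}$ is $M_j/L_j$. So for $j\ge1$, the step is forward with probability $D/(D+1)+o(1)$.

The expected number of visits to a vertex is its degree times its voltage, when a unit current flows from $v_j$ to the neighboring junctions [6]. This voltage is constant on the trap, where it is asymptotic to $1/(\gamma_{j-1}+\gamma_j)$, and it is linear along the paths. The trap edges therefore contribute $(1+o(1))\Theta$ to $\mathbb E\xi$. The path edges contribute at most $\max_iL_i^2=o(\Theta)$. Thus $\mathbb E\xi\sim\Theta$.

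From inside the trap, the walk reaches $v_j$ in mean time at most $2a_j$. From inside a path, it reaches an endpoint in mean time at most $\max_iL_i^2$. By (4.5), the mean remaining duration of the step is therefore at most $2\Theta$ from every vertex it can visit. Kac's moment inequality gives $\mathbb E\xi^m\le m!\,(2\Theta)^m$ for integers $m\ge1$.

**The FPT.** Write $\tau=\sum_{j<k}\tau_j$, where $\tau_j$ is the passage time from $v_j$ to $v_{j+1}$. These times are independent. We have $\tau_j=\sum_{i\le N_j}\xi_i$, where $N_j$ is the number of steps between junctions and the $\xi_i$ are their durations.

The $N_j$ have uniformly exponential tails, since every forward probability exceeds a constant larger than $1/2$. For $j\ge\sqrt k$, they converge to $N_D$ in distribution and hence with all moments.

Subtracting from each $\xi_i$ its conditional mean given the past produces a martingale. Hence $\mathbb E\tau_j\sim\Theta\,\mathbb EN_j$ and
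$$\big(\mathbb E(\tau_j-\Theta N_j)^2\big)^{1/2}\le\Theta\big(\sqrt{8\,\mathbb EN_j}+o(1)\big).$$
Minkowski's inequality also gives
$$(\mathbb E\tau_j^3)^{1/3}\le4\Theta\sum_{i\ge1}\mathbb P(N_j\ge i)^{1/3}=O(\Theta).$$
By (4.2), $\mathbb EN_D=2\eta^{-1}(1+O(\eta))$ and $\mathrm{Var}\,N_D=8\eta^{-3}(1+O(\eta))$. The terms with $j<\sqrt k$ are negligible. Therefore $\mathbb E\tau\sim(1+\eta)t$, and for large $n$,
$$\Sigma^2:=\mathrm{Var}\,\tau=\frac{8k\Theta^2}{\eta^3}(1+O(\eta))=\frac{2t^2}\ell(1+O(\eta)).$$

By Lyapunov's central limit theorem, $(\tau-\mathbb E\tau)/\Sigma$ converges to a standard normal variable. The interval $|s-\mathbb E\tau|\le\eta\Sigma$ thus has probability $2\eta(1+O(\eta))/\sqrt{2\pi}$ for large $n$. It contains at most $\eta\Sigma+1$ integers of the correct parity, where $\Sigma\to\infty$. All of them exceed $t$, because $\Sigma=o(t)$. By (4.1),
$$S(n,t)\ge\frac{2(1-O(\eta))}{\sqrt{2\pi}\,\Sigma}=(1-O(\eta))\,\frac1t\sqrt{\frac\ell\pi}.$$
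Letting $\eta\to0$ completes the proof of (b).

### 4.4. The remaining cases of Theorem 2.1

Consider a clique on $L=\lfloor n/2\rfloor$ vertices, joined to $y$ by a path with $L$ edges. Let $\theta$ be the largest eigenvalue of $K$. Starting from the normalized left Perron vector, $\tau$ is geometric, with $\mathbb P(\tau=t)=(1-\theta)\theta^{t-1}$.

The mean $1/(1-\theta)$ is at most $n^3$. The test function which equals $1$ on the clique and is linear on the path gives $1-\theta\le1/(L^2(L-1))$. Hence
$$S(n,t)\ge\frac1{Cn^3},\qquad n\ge4,\ t\le n^3.\tag{4.6}$$

We can now prove the lower bound in the second line of (a). By (b), there is an absolute constant $B\ge4$ such that it holds for $B\ln n\le t\le n^3/B$. For $n^3/B\le t\le n^3$, and for bounded $n$, it follows from (4.6). For large $n$ and $\ln n\le t\le B\ln n$, it follows from (4.1) with $s=\lceil B\ln n\rceil$.

For (c), let $t_*:=\ln n/\ln\ln n$. At $t=\lfloor t_*\rfloor$ we have $n^{1/t}\ge\ln n$, so (4.4) tends to $1/2$. This gives the lower bound.

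For the upper bound, note that $S(n,t)\le1/2$ for $t\ge2$. Indeed, on the event $\tau=t$, the vertex occupied at time $t-1$ has at least two neighbors. Now fix $\eta>0$ and consider three ranges.

- If $2\le t\le(1+\eta)t_*$, then $tS(n,t)\le(1+\eta)t_*/2$.
- If $(1+\eta)t_*\le t\le\ln n$, then (a) gives $tS(n,t)\le C(\ln n)^{\frac12+\frac1{2(1+\eta)}}=o(t_*)$.
- If $t\ge\ln n$, then (a) gives $tS(n,t)\le C\sqrt{\ln n}=o(t_*)$.

Letting $\eta\to0$ proves (c), and completes the proof of Theorem 2.1. ∎

### 4.5. Conditioned mortal searchers

Fix $\zeta>1$ on any network, and condition on $\tau<\sigma$. Until it arrives, the conditioned searcher is the walk with conductances $c(a,b)h_\zeta(a)h_\zeta(b)$. The new weight of $x\notin A$ is $\zeta c(x)h_\zeta(x)^2$, and the new weight of $A$ is at most $c(A)$. Theorem 3.1 therefore gives
$$\mathbb P_x(\tau=t\mid\tau<\sigma)\le C\sqrt{\frac{e^{\ell/t}-1}t},\qquad\ell=\ln\Big(e+\frac{t\,c(A)}{c(x)\,\mathbb P_x(\tau<\sigma)^2}\Big).$$
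Fast inactivation sharpens the conditional FPT [5]. This inequality shows that, in any geometry, the sharpening is limited by the loss of yield.

On a half-line, the conditioned searcher is exactly the biased walk in (4.2). In this sense, the graphs of sections 4.2 and 4.3 imitate conditioned mortal searchers.

## 5. Discussion

### 5.1. Resolution of the problem of Reference [9]

Theorem 2.1 locates exactly where (1.2) fails. For $t\le\ln n$, put $\varepsilon:=t/\ln n$. Part (a) gives
$$\frac{tS(n,t)}{\sqrt{\ln n}}\asymp\min\Big\{\frac t{\sqrt{\ln n}},\ \sqrt{\varepsilon e^{1/\varepsilon}}\Big\}.$$
For $t\ge\ln n$, this ratio is bounded. It therefore diverges along a sequence if and only if $t/\sqrt{\ln n}\to\infty$ and $t/\ln n\to0$.

At polynomial times $t=\lceil n^\gamma\rceil$ with $0<\gamma<3$, part (b) gives
$$tS(n,t)\sim\sqrt{\frac{\min\{1+\gamma/2,\ 2-\gamma/2,\ 3-\gamma\}}\pi\,\ln n}.$$
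We have not determined the leading constant of $S(n,t)$ in general when $t=O(\ln n)$ or when $t$ has order $n^3$.

### 5.2. Other walks

By Corollary 3.2, (1.2) holds at *every* time whenever $\deg y/\deg x$ is bounded. This includes all regular graphs and all graphs of bounded degree. For these graphs, the corollary also gives the bound $C\sqrt{\ln(et)}/t$, independently of $n$, with $C$ depending on the bound for the degree ratio.

The bound (1.2) also holds at every time for the lazy walk on any graph. For $t\ge\ln n$, this follows from Corollary 3.2 with loops $c(a,a)=\deg a$. For $t\le\ln n$, note that the number of moves among the first $t-1$ steps is binomial. This gives $\mathbb P_x(\tau=t)\le C/\sqrt t\le C\sqrt{\ln n}/t$.

### 5.3. Relations to other prior work

Lemma 3.4(i) is a form of the sector condition of Liskevich and Perelmuter [7]. Its reduction to an inequality for two complex numbers appears there and in [4]. For continuous-time chains, that condition already yields the order $\sqrt{\ln(c(V)/c(x))}/t$ by standard semigroup estimates. Contour integrals of resolvents are likewise a standard tool for powers of operators; see, for example, [8].

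In discrete time, the usual resolvent estimate loses a further factor of order $\sqrt p$. Lemma 3.5 avoids this loss because the flux $J$ does not depend on $p$, so the prefactor appears only through its $p$th root. This lemma, Lemma 3.4(ii), and the choice of a different exponent $p$ at each point of the contour are the new ingredients in the upper bounds.

The idea of concentrating a FPT with geometrically increasing conductances underlies the example in [9]. Section 4.3 optimizes it over all time scales. The failure of (1.2) through high degrees is due to Chiclana [1], and section 4.2 should be read as a quantitative version of that phenomenon.

Gurel-Gurevich and Nachmias [3] studied the related question for return times. Thermodynamic uncertainty relations [2, 10] bound variances by expressions similar to (3.3), but they do not control individual atoms.

### 5.4. Conclusion

We determined the largest probability that a random walk on a graph first finds its target at a given time. The upper bounds hold for every reversible searcher and depend on the network only through the logarithmic quantity $\ell$. As in [5], information on a logarithmic scale suffices because Laplace's method is insensitive to prefactors. Here it even gives the exact constant, and it shows that no reversible searcher with the same $\ell$ is asymptotically more punctual than the biased walk.
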